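# ANNULAR LAYERS AND THE DIAMETER OF THE KAKIMIZU COMPLEX

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $K$ be a hyperbolic knot of genus $g$ in $S^3$. The Kakimizu complex of $K$ is known to have diameter at most $6g-4$, and diameter $2g-1$ is known to occur. We prove that the diameter is at most $3g-1$. For every $g\geq 4$ we give examples with diameter at least $3g-3$, so the coefficient 3 is best possible.

## §1. INTRODUCTION

Let $K$ be an oriented knot in $S^3$, with exterior $X$ and genus $g$. A *Seifert surface* is a connected oriented surface, properly embedded in $X$, whose boundary is a single longitude oriented like $K$. The *Kakimizu complex* $MS(K)$ has a vertex for each isotopy class of Seifert surfaces of genus $g$, and a set of vertices spans a simplex if they have disjoint representatives [Ka]. We write $\operatorname{dist}(S,S')$ for the number of edges in a shortest path from $S$ to $S'$.

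The complex is connected [ST], and in fact contractible [PS]. For satellite knots its diameter can be infinite [Ka], but for hyperbolic knots the genus controls it. Let $D(g)$ be the largest diameter of $MS(K)$ among hyperbolic knots of genus $g$. Sakuma and Shackleton [SS] showed that
$$2g-1\leq D(g)\leq 2g(3g-2)+1,$$
and raised the question of a linear upper bound. Chen and Shen [CS] proved that $D(g)\leq 6g-4$. In genus one the complex has been described by Valdez-Sánchez [VS]. These results leave the growth rate of $D(g)$ anywhere between 2 and 6. Our purpose is to determine it.

**Theorem 1.1.** *Suppose $K$ is a hyperbolic knot of genus $g$ in $S^3$, and $S,S'$ are minimal genus Seifert surfaces for $K$. Then $\operatorname{dist}(S,S')\leq 3g-1$.*

The theorem is a consequence of Lemmas 2.4 and 2.5 and Proposition 4.2. In the other direction we have the following.

**Theorem 5.4.** *For every $g\geq4$ there is a hyperbolic knot of genus $g$ in $S^3$ with minimal genus Seifert surfaces $S,S'$ such that $\operatorname{dist}(S,S')\geq 3g-3$.*

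Thus $3g-3\leq D(g)\leq 3g-1$ for $g\geq4$, and $D(g)/g\to3$. We do not decide which of the three remaining values is the correct one.

Our plan has an analogue in the work of Gordon and Wu on toroidal and annular Dehn fillings [GW]. One puts two essential surfaces in minimal position and labels their intersections. An Euler characteristic count then leaves only the parallel families to be controlled, and these assemble into submanifolds with torus boundary, on which hyperbolicity imposes strong restrictions. Here the intersections are circles, and the parallel families are annuli. The labels we use, and the surfaces of Lemma 2.4, are due to Scharlemann–Thompson [ST] and Kakimizu [Ka]. The distinction between annular and non-annular layers also underlies [SS] and [CS]. Our contribution is to locate the annular layers, and to count them with the Seifert form.

In Section 2 we cut $S$ and $S'$ into $d$ layers, where $\operatorname{dist}(S,S')\leq d$. At most $2g-1$ layers have negative Euler characteristic. We show that the remaining ones form two runs, one at each end, of lengths $a$ and $b$.

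Section 3 treats a single run. Its curves are shown to span the successive images of one homology class under an operator determined by the Seifert form.

Section 4 treats the two runs together. If $d>2g$ they give $a+b$ independent classes in an isotropic subspace of $H_1(S)$. Hence $a+b\leq g$, and Theorem 1.1 follows.

The examples are constructed in Section 5, by twisting a cable of the figure eight knot along a trivial link of three components.

## §2. Preliminary Lemmas

In Sections 2–4, $K$ is a fixed hyperbolic knot of genus $g$. Homology is taken with rational coefficients. A fibered knot has a unique minimal genus Seifert surface, and disjoint surfaces are at distance at most 1. So we may make the following assumption.

**Assumption.** $K$ is not fibered. The genus $g$ Seifert surfaces $S$ and $S'$ are transverse and have disjoint boundaries. The set $\Gamma=S\cap S'$ is nonempty, and no isotopy of $S'$ reduces its number of components.

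Since $S$ and $S'$ are incompressible and $X$ is irreducible, every curve of $\Gamma$ is essential in $S$, in $S'$ and in $X$. A *piece* is the closure of a component of $S-\Gamma$ or $S'-\Gamma$. Pieces are $\pi_1$-injective and have $\chi\leq0$.

The *framing* of a curve on an oriented surface is its linking number with a parallel copy on that surface. Along a curve of $\Gamma$ the surfaces $S$ and $S'$ give the same framing.

A *product region* is a solid torus in $X$ whose boundary is made up of longitudinal annuli: an annulus $A\subset S$, an annulus $A'\subset S'$, and possibly an annulus in $\partial X$. Its interior is allowed to meet $S\cup S'$.

**Lemma 2.1.** *There is no product region.*

*Proof.* Otherwise choose one, $W$, which is minimal under inclusion. The closure of a component of $S\cap\operatorname{Int}W$ would be an incompressible surface in $W$ with boundary in $A'$. It would therefore be an annulus parallel into $A'$, cutting off a smaller product region. The same holds for $S'$. So $\operatorname{Int}W$ misses $S\cup S'$, and pushing $A'$ across $W$ reduces the number of components of $\Gamma$. □

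We will use Fenley's theorem [Fe] that a minimal genus Seifert surface of a non-fibered hyperbolic knot in $S^3$ is quasi-Fuchsian. In particular, an essential simple closed curve on such a surface which is homotopic into $\partial X$ is parallel to the boundary of the surface.

**Lemma 2.2.** (Properties of $\Gamma$)

*(1) No curve of $\Gamma$ is homotopic into $\partial X$.*

*(2) A torus in $\operatorname{Int}X$ which contains a curve of $\Gamma$ bounds a solid torus in $X$.*

*(3) If two curves of $\Gamma$ cobound an annulus in $S$ and also an annulus in $S'$, then their framing is nonzero.*

*Proof.* (1) Such a curve is boundary parallel in both surfaces. Take the one nearest to $\partial S$ on $S$. The annuli joining it to $\partial S$ and to $\partial S'$ together form an incompressible annulus in $X$. This annulus is boundary parallel since $X$ is hyperbolic, so it cuts off a product region.

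(2) By (1) the torus is not boundary parallel, so it is compressible. It does not lie in a ball, because it contains an essential loop of $X$. Hence it bounds a solid torus.

(3) Let $A\subset S$ and $A'\subset S'$ be the annuli. Passing to subannuli, which does not change the framing, we may assume that $A\cap A'=\partial A$. By (2), $A\cup A'$ bounds a solid torus. The curves of $\partial A$ are $(p,q)$ curves on its boundary, with framing $pq$, and $p\neq0$ because they are essential in $X$. If $pq=0$ then they are longitudes, and the solid torus is a product region. □

Let $\widetilde X$ be the infinite cyclic cover of $X$, with generating covering translation $t$. Let $h$ be an integer valued function on the complement of the preimage of $S$ which increases by one on crossing a lift of $S$ in the positive direction. We choose $t$ so that $h(tx)=h(x)+1$. Define $h'$ similarly using $S'$. Then $h-h'$ descends to $X-(S\cup S')$.

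**Definition 2.3.** The function $h-h'$ is the *level*. We normalize it so that its values are $0,1,\dots,d$. A piece has *label* $j$ if the levels on its two sides are $j-1$ and $j$. A curve of $\Gamma$ has *label* $j$ if the four levels around it are $j-1,j,j,j+1$. The *layers* $S_j$ and $S'_j$, $1\leq j\leq d$, are the unions of the pieces of $S$ and of $S'$ with label $j$.

On either surface, a curve with label $j$ separates a piece with label $j$ from one with label $j+1$. The pieces containing $\partial S$ and $\partial S'$ have the same label. For $0\leq j\leq d$ put
$$\Sigma_j=S_1\cup\dots\cup S_j\cup S'_{j+1}\cup\dots\cup S'_d .$$

**Lemma 2.4.** *(1) $\operatorname{dist}(S,S')\leq d$.*

*(2) $\chi(S_j)=\chi(S'_j)$ for all $j$.*

*(3) Every closed component of $\Sigma_j$ is a torus.*

*Proof.* The surface $\Sigma_j$ is the image of the frontier of $E_j=\{\min(h,h'+j)\geq0\}$. After rounding corners it is an embedded oriented surface with one boundary component. Since $tE_j\subset E_{j-1}\subset E_j$, the surfaces $\Sigma_{j-1}$ and $\Sigma_j$ can be made disjoint.

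The pieces not in $\Sigma_j$ form a second surface $\Sigma_j'$ of the same kind, and $\chi(\Sigma_j)+\chi(\Sigma'_j)=2\chi(S)$. Neither surface has a sphere component, so by minimality of the genus each has $\chi\leq\chi(S)$. Hence $\chi(\Sigma_j)=\chi(S)$ for all $j$, which gives (2). It also follows that the closed components of $\Sigma_j$ are tori, and that the remaining component is a Seifert surface of genus $g$. These components form a path from $\Sigma_0=S'$ to $\Sigma_d=S$. □

Call the label $j$ *annular* if $\chi(S_j)=0$. By Lemma 2.4(2), all pieces with an annular label, on either surface, are annuli. By Lemma 2.2(1), none of them meets $\partial X$.

**Lemma 2.5.** *There are integers $a,b\geq0$ such that the annular labels are exactly $1,\dots,b$ and $d-a+1,\dots,d$. Moreover, $1\leq d-a-b\leq 2g-1$.*

*Proof.* Let $j$ be annular. Then $S_j\cup S'_j$, the frontier of the set of points of level at least $j$, is a disjoint union of tori. By Lemma 2.2(2) each of them bounds a solid torus. These solid tori are pairwise nested or disjoint, so the complement $Y$ of their union is connected. Since $Y$ misses $S_j\cup S_j'$, either all levels in $Y$ are at least $j$, or all are less than $j$.

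A piece with $\chi<0$ cannot lie in a solid torus, so its interior lies in $Y$. Hence the non-annular labels are all greater than $j$ or all less than $j$. This proves the first statement. The second follows from $\sum_j\chi(S_j)=1-2g$. □

## §3. The chain carried by one end

Let $M$ be $X$ cut along $S$, with $S^+,S^-\subset\partial M$ the positive and negative sides of $S$. Put $H=H_1(S)$, and let $i_\pm:H\to H_1(M)$ be induced by inclusion. Recall that $H_2(M)=0$ and that $i_+-i_-$ is an isomorphism. Define
$$z=(i_+-i_-)^{-1}i_+:H\to H,\qquad\text{so that}\qquad z-1=(i_+-i_-)^{-1}i_- .$$
Let $\theta$ be the Seifert form on $H$, and let $\Lambda\subset H$ be the span of the curves of $\Gamma$. Since these curves are disjoint, $\theta$ is symmetric on $\Lambda$ and $\dim\Lambda\leq g$.

**Lemma 3.1.** *Suppose $x_1,\dots,x_a\in H$ satisfy $zx_{i+1}=(z-1)x_i$ for $1\leq i<a$. Then there is $w\in H$ with $x_i=z^{a-i}(z-1)^{i-1}w$ for all $i$.*

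*Proof.* This is trivial if $a=1$. Otherwise put $y_i=x_i-x_{i+1}$. Then $zy_i=x_i$ and $(z-1)y_i=x_{i+1}$. In particular $y_1,\dots,y_{a-1}$ satisfy the hypothesis, and the lemma follows by induction. □

For the rest of this section suppose $a\geq1$. Let $c$ be the core of a piece of $S'_d$, and let $n$ be its framing. Let $B$ be the component of $S'_{d-a+1}\cup\dots\cup S'_d$ containing $c$. It is an annulus, and both of its boundary curves have label $d-a$.

Orient the curves of $\Gamma$ in $B$ parallel to $c$. The *weight* of a linear combination $x$ of these curves is the sum of its coefficients. For every curve $\zeta$ of $\Gamma$ we have
$$\theta(x,\zeta)=\operatorname{weight}(x)\operatorname{lk}(c,\zeta).\tag{3.1}$$
If $\zeta\subset B$ then $\operatorname{lk}(c,\zeta)=n$.

If $n=0$, let $B_0=B$. If $n\neq0$, let $B_0$ be one of the two annuli into which $c$ cuts $B$. For $1\leq i\leq a$, let $x_i$ be the part of the oriented boundary of
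$$B_0\cap(S'_{d-i+1}\cup\dots\cup S'_d)$$
which lies in $\Gamma$. It is a combination of curves with label $d-i$. If $n=0$, each $x_i$ has weight 0. If $n\neq0$, we choose the half $B_0$ so that each $x_i$ has weight 1.

A piece of $S'$ with label $j$ lies in $M$. Its boundary curves with label $j-1$ are on $S^+$, and those with label $j$ are on $S^-$. Thus $B_0\cap S'_{d-i}$ shows that $i_+(x_{i+1})=i_-(x_i)$, that is,
$$zx_{i+1}=(z-1)x_i\qquad(1\leq i<a).\tag{3.2}$$
If $n=0$, then $B\cap S'_d$ also shows that $i_+(x_1)=0$, so $zx_1=0$.

**Lemma 3.2.** *If $n=0$ then $x_1\neq0$ in $H$.*

*Proof.* Let $E=B\cap S'_d$, a union of annuli in $M$ with boundary $x_1$ on $S^+$. Suppose $x_1=0$ in $H$. Since $H_2(M)=0$, the class of $E$ in $H_2(M,S^+)$ is zero. By duality, algebraic intersection with paths starting on $\partial M-S^+$ defines a locally constant function $f$ on $M-E$. It vanishes on $\partial M-S^+$ and jumps by one across $E$. The restriction of $f$ to $S^+$ is a 2-chain $C$, a combination of pieces of $S$, with $\partial C=\pm\partial E$.

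Push $\Sigma_{d-1}=S_1\cup\dots\cup S_{d-1}\cup S'_d$ slightly to its positive side. It then lies in $M-E$, so $f$ vanishes on its component with boundary. The label $d$ is annular, so by Lemma 2.4(3) this component contains every piece of $S$ with $\chi<0$. Hence $C$ is a combination of pieces which are annuli.

Let $A$ be a component of the union of these annuli which contains a curve of $\partial E$. The coefficients of $\partial C$ on the coherently oriented curves in $A$ add up to zero. So $A$ contains a second curve of $\partial E$. The two curves cobound an annulus in $S$, and also an annulus in $B\subset S'$. By Lemma 2.2(3), $n\neq0$, a contradiction. □

For a polynomial $p$, let $p_i$ denote the coefficient of $z^i$.

**Proposition 3.3.** *There is $w\in H$ such that the following hold for every polynomial $p$ of degree less than $a$ and every curve $\zeta$ of $\Gamma$.*

*(1) $p(z)w\in\Lambda$.*

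*(2) If $n\neq0$, then $\theta(p(z)w,\zeta)=p_{a-1}\operatorname{lk}(c,\zeta)$.*

*(3) If $n=0$, then $\theta(p(z)w,\zeta)=0$. In this case $z^aw=0$ and $z^{a-1}w\neq0$.*

*Proof.* Apply Lemma 3.1 to (3.2). The polynomials $z^{a-i}(z-1)^{i-1}$, $1\leq i\leq a$, are monic of degree $a-1$, and form a basis for the polynomials of degree less than $a$. So $p(z)w$ is a combination of the $x_i$ whose coefficients add up to $p_{a-1}$. This proves (1), and (3.1) gives the two formulas for $\theta$. Finally $z^{a-1}w=x_1$, and if $n=0$ then $zx_1=0$, while $x_1\neq0$ by Lemma 3.2. □

## §4. The two ends together

Reversing the orientations of $K$, $S$ and $S'$ reverses the order of the labels and replaces $z$ by $1-z$. So if $b\geq1$, Section 3 also applies to the layers $1,\dots,b$. It gives a core $\bar c$ of a piece of $S'_1$, with framing $\bar n$, an annulus $\bar B$, and a class $\bar w$. For $\deg q<b$ we have $q(z)\bar w\in\Lambda$, and the following hold.

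If $\bar n\neq0$, then $\theta(q(z)\bar w,\zeta)=(-1)^{b-1}q_{b-1}\operatorname{lk}(\bar c,\zeta)$.

If $\bar n=0$, then $\theta(q(z)\bar w,\zeta)=0$, $(z-1)^b\bar w=0$, and $(z-1)^{b-1}\bar w\neq0$.

The annuli $B$ and $\bar B$ are disjoint, because $d-a>b$.

**Lemma 4.1.** *If $a,b\geq1$ and $d>2g$, then $\operatorname{lk}(c,\bar c)=0$.*

*Proof.* Push $c$ off $S'$ to the side of level $d$, and $\bar c$ to the side of level 0. Choose lifts $\gamma$ and $\bar\gamma$ of these curves to $\widetilde X$ with
$$h(\gamma)=d,\qquad h'(\gamma)=0,\qquad h(\bar\gamma)=h'(\bar\gamma)=0 .$$

The map $ti_+-i_-$ presents $H_1(\widetilde X)$. Its determinant, normalized to take the value 1 at $t=1$, is $\Delta(t)=\det(tV-V^T)$, where $V$ is a Seifert matrix of $S$. This is $t^g$ times the symmetrized Alexander polynomial, so $S'$ gives the same polynomial.

The adjugate of $ti_+-i_-$ has entries of degree at most $2g-1$. Hence the cycle $\Delta(t)\bar\gamma$ bounds a 2-chain $C$ in the region $0\leq h\leq2g$. Similarly it bounds a 2-chain $C'$ in the region $0\leq h'\leq2g$. Since $H_2(\widetilde X)=0$, the chains $C$ and $C'$ have the same intersection number with each curve $t^j\gamma$.

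If $j<0$ then $t^j\gamma$ misses $C'$. If $j\geq0$ then $h(t^j\gamma)\geq d>2g$, so $t^j\gamma$ misses $C$. Thus $t^j\gamma\cdot C=0$ for all $j$. The projection of $C$ to $X$ has boundary $\Delta(1)\bar c=\bar c$, and therefore
$$\operatorname{lk}(c,\bar c)=\sum_j t^j\gamma\cdot C=0.\qquad\square$$

**Proposition 4.2.** *If $d>2g$ then $a+b\leq g$.*

*Proof.* If $a=0$ put $w=0$ and $n=0$, and similarly if $b=0$. Since $\dim\Lambda\leq g$, it suffices to show that there is no relation
$$p(z)w+q(z)\bar w=0,\qquad \deg p<a,\quad\deg q<b,\quad(p,q)\neq(0,0).\tag{4.1}$$

CASE 1. $n=\bar n=0$.

The classes $p(z)w$ form a subspace of dimension $a$ in the generalized eigenspace of $z$ for the eigenvalue 0. The classes $q(z)\bar w$ form a subspace of dimension $b$ in the generalized eigenspace for the eigenvalue 1. So (4.1) is impossible.

CASE 2. *Exactly one of $n,\bar n$ is nonzero.*

By symmetry suppose $n\neq0$ and $\bar n=0$. As in Case 1, the map $q\mapsto q(z)\bar w$ is injective on polynomials of degree less than $b$, so $p\neq0$. Multiply (4.1) by a power of $z$ to make $\deg p=a-1$, and then reduce $q$ modulo $(z-1)^b$. Pairing the resulting relation with a curve of $\Gamma$ in $B$ gives $p_{a-1}n=0$, a contradiction.

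CASE 3. $n\neq0$ *and* $\bar n\neq0$.

Multiply (4.1) by the largest power of $z$ which keeps $\deg p<a$ and $\deg q<b$. Then $p_{a-1}$ and $q_{b-1}$ are not both zero. Pair the relation with a curve of $\Gamma$ in $B$, and with one in $\bar B$. Since $\operatorname{lk}(c,\bar c)=0$ by Lemma 4.1, we get $p_{a-1}n=0$ and $q_{b-1}\bar n=0$, a contradiction. □

*Proof of Theorem 1.1.* By Lemma 2.4(1) it is enough to show that $d\leq3g-1$. This is clear if $d\leq2g$. Otherwise Lemma 2.5 and Proposition 4.2 give
$$d=(d-a-b)+(a+b)\leq(2g-1)+g.\qquad\square$$

## §5. Some Examples

We first need a lower bound for the distance. The level function $h-h'$ is defined, up to a constant, for any two Seifert surfaces, whether or not they are in minimal position.

**Lemma 5.1.** *Let $S,S'$ be minimal genus Seifert surfaces for a knot, and let $u,v$ be loops in $X-(S\cup S')$, neither of which is homotopic into $S'$. Then the levels of $u$ and $v$ differ by at most $\operatorname{dist}(S,S')$.*

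*Proof.* Let $m=\operatorname{dist}(S,S')$. The level function of two disjoint Seifert surfaces takes two consecutive values. Adding along a path of length $m$, we find a surface $S''$ isotopic to $S'$ whose function $h''$ can be normalized so that $0\leq h-h''\leq m$. Normalize $h'$ to correspond to $h''$ under the isotopy.

A lift $\tilde u$ of $u$ is then homotopic to a loop on which $h(\tilde u)-m\leq h'\leq h(\tilde u)$. If $h'(\tilde u)$ were outside this range, some lift of $S'$ would separate these two homotopic loops. Since $S'$ is incompressible, $u$ would be homotopic into $S'$. So the level of $u$ lies in $[0,m]$, and the same is true of $v$. □

Fix $g\geq4$. Let $J$ be the figure eight knot, with fiber $G$ and monodromy $\psi$, and let $K_0$ be the $(g,1)$-cable of $J$. Then $K_0$ is fibered, with fiber
$$F=\Pi\cup G_0\cup\dots\cup G_{g-1},$$
where $\Pi$ is a disk with $g$ holes and the $G_j$ are copies of $G$, indexed mod $g$.

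The exterior of $K_0$ is the mapping torus of a map $\rho$ which rotates $\Pi$ through $2\pi/g$ and takes $G_j$ to $G_{j+1}$, with $\rho^g$ isotopic to $\psi$ on each $G_j$. The orbits of $\rho$ on the boundary torus have slope $g$. Hence the monodromy $\varphi$ of the open book, which fixes $\partial F$, is obtained from $\rho$ by turning $\partial F$ back through $2\pi/g$ in a collar (see [KR]). We will modify this rotation locally, in the spirit of Penner's examples [Pe].

Let $\xi_0\subset G_0$ be the core of a Hopf band, and put $\xi_j=\rho^j(\xi_0)$ for $j\in\mathbb Z$. Each $\xi_j$ is unknotted in $S^3$ and has framing $\pm1$. Since $\psi$ is Anosov, no two of these curves are isotopic on $F$.

Let $r_j$ be the radial arc in $\Pi$ from $\partial G_j$ to $\partial F$. Let $s_j$ be the union of $r_j$, $r_{j+1}$ and the short arc of $\partial F$ between them. We use three disjoint subsurfaces of $F$.

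(i) $P_1$ is a thin annulus about $\xi_2$.

(ii) $P_2$ is a pair of pants. Extend $s_0$ into $G_0$ by an arc ending on a parallel copy of $\xi_0$, and into $G_1$ by the image of this arc under $\rho$. Take a neighborhood of the extended arc together with collars of the two curves on which it ends. We arrange that $P_2$ misses $\xi_0$ and $\xi_1$.

(iii) $P_3$ is a regular neighborhood in $\Pi$ of $\partial G_2\cup s_2\cup\partial G_3$. It is also a pair of pants.

For $i=2,3$, let $\delta_i\subset P_i$ be an arc which starts on $\partial F$, follows $r_0$ or $r_2$ respectively, goes once around the first hole of $P_i$, and returns the same way. Then $\varphi(\delta_i)$ is an arc in $P_i$ with the same endpoints, which goes around the second hole.

Let $F\times I$ be a thin neighborhood of $F$. The arc $\delta_i$ on its top, the arc $\varphi(\delta_i)$ on its bottom, and two vertical arcs form a curve on $\partial(F\times I)$. This curve bounds a disk outside $F\times I$, obtained by sweeping $\delta_i$ through the other fibers and adding two meridian disks of $K_0$. Push the curve slightly into $P_i\times I$ and call it $L_i$. Let $L_1=\xi_2$, at the middle level of $P_1\times I$.

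The disks bounded by $L_2$ and $L_3$ are disjoint from each other and from the unknot $L_1$. So $L=L_1\cup L_2\cup L_3$ is a trivial link. Perform $1/k$ surgery on each component, where $k\geq3$. The result is $S^3$, and $K_0$ becomes a knot $K$.

We call $P_i\times I$ a *block*, and the two copies of $P_i$ in its boundary its *faces*. Let $N_i$ be the block after surgery, and let $u_i\subset N_i$ be the core of the attached solid torus.

**Lemma 5.2.** *The inclusion of either face into $N_i$ is an isomorphism on rational homology, and $u_i$ is not homotopic in $N_i$ into a face.*

*Proof.* The slope $1/k$ has distance $|k\mp1|\geq2$ from the framing of $\xi_2$. So $N_1$ is a solid torus with core $u_1$, around which each face winds at least twice. This proves the lemma for $i=1$.

Let $i=2$ or $3$. Base $\pi_1(P_i)$ at an endpoint of $\delta_i$. Closing up $\delta_i$ and $\varphi(\delta_i)$ by the short arc of $\partial F$ between their endpoints gives a basis $\alpha,\beta$. The outer boundary of $P_i$ represents $\alpha\beta$ or $\beta\alpha$, and $L_i$ represents $u=\alpha\beta^{-1}$.

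The arc $\delta_i$ cuts the top face into two annuli. One carries $\alpha$. The other carries either $\beta$ or $\alpha\beta\alpha^{-1}=u\beta u^{-1}$.

The knot $L_i$ is parallel to a curve on the boundary of the block, and its surface framing there is zero. Hence $N_i$ can be identified with the original block so that $u_i$ represents $u$, while the faces are changed by $k$ Dehn twists along that curve. The top face now carries a conjugate of the subgroup
$$\langle\alpha,\ u^j\beta u^{-j}\rangle=\langle\alpha,\ u^{j-1}\alpha u^{-j}\rangle,\qquad |j|\geq k-1\geq2,$$
of the free group on $\alpha$ and $u$. This subgroup maps onto the abelianization. In its folded graph the edges labeled $u$ form an embedded arc, so it contains no conjugate of $u$. The bottom face is treated in the same way, with $\alpha$ and $\beta$ interchanged. □

Shrink the $P_i$ slightly, so that they lie in $\operatorname{Int}F$. The blocks can then be slid along the flow lines of the mapping torus, as long as they do not collide. This is an isotopy of $L$ in the exterior of $K_0$.

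**Lemma 5.3.** *The link $K_0\cup L$ is hyperbolic.*

*Proof.* Its exterior is irreducible, since no $L_i$ is null-homotopic in the exterior of $K_0$. Slide the blocks to different heights, and choose three fibers which cut the mapping torus into three slabs, each containing one block. Let $T$ be an incompressible torus in the link exterior, meeting these fibers minimally. The curves of intersection are essential on $T$ and on the fibers.

First suppose that $T$ lies in the slab containing $L_i$. The slab is a handlebody, and an annulus $A$ joins $L_i$ to its boundary. The complement of $A$ in the slab contains no incompressible torus, so after removing trivial circles $T$ meets $A$ in curves parallel to $L_i$. Thus $T$ does not lie in a ball. It therefore bounds a solid torus, which contains $L_i$, and in which $L_i$ is parallel to the boundary. Since $L_i$ is not a proper power in $\pi_1(F)$, it is a core of this solid torus. So $T$ is boundary parallel.

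Now suppose that $T$ meets the fibers. Each annulus of $T$ in a slab is either isotopic in the slab to a vertical annulus, or parallel into one of the two fibers bounding the slab. In the second case we say that $T$ *turns* there. By minimality the region of parallelism then contains $L_i$, so $L_i$ is homotopic to a power of a simple closed curve on $F$. This is false for $L_2$ and $L_3$, which are non-peripheral in pairs of pants. Hence $T$ can turn only at $L_1$, and only along curves parallel to $L_1$.

Lift $T$ to $F\times\mathbb R$. All of its curves of intersection with the fibers project to one isotopy class $\zeta$ on $F$. If $T$ turns once, then it turns again in a different lifted slab. Two distinct curves $\xi_j$ are then isotopic to $\zeta$, which is impossible.

So the lift of $T$ runs vertically through every slab. Consequently every $\xi_j$, and the projection of every lift of $L_2$, can be homotoped off $\zeta$. The curves $\xi_j$ and $\xi_{j+g}$ fill $G_j$, so we may take $\zeta\subset\Pi$. The lifts of $L_2$ represent the classes $\pm(\xi_j-\xi_{j+1})$ in $H_1(F)$, so $\zeta$ does not separate $G_j$ from $G_{j+1}$ for any $j$. It follows that $\zeta$ is parallel to $\partial F$. No $L_i$ is homotopic into $\partial F$, so $T$ is parallel to $\partial N(K_0)$.

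Thus the exterior is atoroidal. Having four boundary components, it is not Seifert fibered. It is therefore hyperbolic by [Th]. □

**Theorem 5.4.** *For every $g\geq4$ there is a hyperbolic knot of genus $g$ in $S^3$ with minimal genus Seifert surfaces $S,S'$ such that $\operatorname{dist}(S,S')\geq 3g-3$.*

*Proof.* By Lemma 5.3 and the hyperb olic Dehn surgery theorem [Th], $K$ is hyperbolic for all large $k$.

After any sliding of the blocks, a fiber which misses them is a Seifert surface of genus $g$ for $K$. By Lemma 5.2 its complement is a rational homology product, so its Seifert matrix is nonsingular. Hence $K$ has genus $g$, and all of these surfaces have minimal genus. In particular they are incompressible.

We claim that no $u_i$ is homotopic into such a surface. We may assume that the blocks are at different heights. Take the two fibers which contain the faces of $N_i$. These fibers and the vertical annuli of $\partial N_i$ are incompressible. Cutting a homotopy first along the fibers, and then along the annuli, would give a homotopy in $N_i$ from $u_i$ into a face. This contradicts Lemma 5.2.

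Choose lifts of the three blocks to $F\times\mathbb R$, at heights $\tau_1,\tau_2,\tau_3$, all initially 0. We regard the blocks as very thin. Two blocks can collide only when their heights differ by an integer, and then only if the corresponding subsurfaces of $F$ meet. There are three pairs to consider.

(i) Every $\xi_j$ misses $P_3$. So the first and third blocks never collide.

(ii) The curve $\xi_j$ misses $P_2$ for the $2g-2$ consecutive values $2-g\leq j\leq g-1$, which include the initial value $j=2$. So $\tau_2-\tau_1$ can range over an open interval of length $2g-1$ with integer endpoints.

(iii) The subsurface $\rho^j(P_2)$ misses $P_3$ whenever $\{j,j+1\}$ and $\{2,3\}$ are disjoint mod $g$. This holds for the $g-3$ consecutive values $4-g\leq j\leq0$. So $\tau_3-\tau_2$ can range over an open interval of length $g-2$ with integer endpoints.

The two differences can be varied independently. Slide the blocks so that all three heights are near integers and both differences are near their lower limits, and let $S$ be the fiber at height $1/2$. Define $S'$ in the same way using the upper limits. Undoing the two isotopies, we obtain Seifert surfaces for $K$ which miss $u_1$ and $u_3$.

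The number of lifts of the surface between the chosen lifts of $u_1$ and $u_3$, counted with sign, is the integer nearest to $\tau_3-\tau_1$. Its values for $S$ and for $S'$ differ by
$$(2g-1)+(g-2)=3g-3.$$
That is, the levels of $u_1$ and $u_3$ differ by $3g-3$. The theorem now follows from Lemma 5.1. □
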